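\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\CP}{\mathbb{CP}^\infty}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Tors}{\operatorname{Tors}}
\newcommand{\ch}{\operatorname{ch}}

\title[Twisted $K$-theory as a function of the level]{Twisted $K$-theory
as a function of the level, with applications to compact Lie groups and
their orientifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

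\begin{document}
\begin{abstract}
We show that Braun's formula for the twisted $K$-theory of a compact Lie
group is an instance of a law valid for every finite complex, in both
complex and Real $K$-theory. At a sufficiently divisible level $h$, a
twisted $K$-group is the sum of a free group, the torsion of the
untwisted group, and cyclic groups of orders $qh^e$. The numbers $q$ and
$e$ are read off from the rational homotopy type and the ordinary Chern
character. Only finitely many pairs consisting of a prime and a valuation
of $h$ are exceptional. We use this to compute the twisted $KR$-theory of
the simply connected compact simple Lie groups, apart from finitely many
$2$-adic valuations of the level. We also determine the twisted Hurewicz
map of $S^3$ in all degrees and at all levels.
\end{abstract}
\maketitle

\section{Introduction}

This paper starts from Rosenberg's calculation \cite{Ros} of the twisted
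$K$-theory of the compact Lie groups of rank two. The twisted $K$-groups
of a compact Lie group $G$ were first studied as the D-brane charge
groups of the WZW model \cite{MMS,BDR}. For $G$ simple and simply
connected, work of Hopkins (quoted in \cite{MMS}), Braun \cite{Br} and
Douglas \cite{Do} shows that they are sums of copies of one cyclic group.
Braun's formula for its order at level $h$ is $h/\gcd(h,y(G))$, with
$y(G)$ a constant. The arguments of Braun and Douglas use the Verlinde
ring or the homology of the loop group. Rosenberg looked for a direct
homotopy-theoretic explanation, and in rank two he traced $y(G)$ to
certain elements of $\pi_*(S^3)$. For a general space the main tool has
been the twisted Atiyah--Hirzebruch spectral sequence, whose higher
differentials were identified over $\bQ$ by Atiyah and Segal \cite{AS}.

Our main result, Theorem~\ref{thm:main}, says that a formula of Braun's
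type needs no group structure at all. For any finite complex $X$, any
$x\in H^3(X;\bZ)$ and all sufficiently divisible $h$,
\[
K^k(X,hx)\cong \Tors K^k(X)\oplus\bZ^{r}\oplus\bigoplus_i\bZ/q_ih^{e_i}.
\]
Here $r$, the positive integers $e_i$ and the rational numbers $q_i$ do
not depend on $h$. They are computed from the \emph{rational}
differentials of Atiyah and Segal and the image of the \emph{untwisted}
Chern character. No integral differential or extension problem has to be
resolved. The same statement holds in twisted $KR$-theory.

Section~\ref{sec:review} states the theorem precisely and sets up the
main tool, a variant of Khorami's universal coefficient theorem
\cite{Kh}. Section~\ref{sec:divisible} contains the proof and the first
consequences. Corollary~\ref{cor:formal} applies to every compact Lie
group with every class $x$, and it identifies $y(G)$ as a denominator of
the Chern character. Theorem~\ref{thm:Hur} computes the Hurewicz map
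$\pi_j(S^3)\to K_j(S^3,h)$, which \cite{Ros} studies for $j=4,6,10$, for
all $j\ge4$ and all $h\ne0$. Section~\ref{sec:orient} computes the
twisted $KR$-groups of simply connected groups, which are the charge
groups of WZW orientifolds. The closest earlier results I know there are
Fok's, on the untwisted and on the equivariant theory \cite{Fok1,Fok2}.

As far as I know, Theorems~\ref{thm:main}, \ref{thm:Hur} and
\ref{thm:KR} are new. They have one limitation: I prove that the
exceptional levels in Theorem~\ref{thm:main} form finitely many cases,
but I give no numerical bound for them. For this reason
Theorem~\ref{thm:KR} leaves finitely many values of $\nu_2(h)$ open for
each group.

\section{Review and Machinery}\label{sec:review}

Throughout, $X$ is a finite CW complex, $x\in H^3(X;\bZ)$ is a fixed
class, and the integer $h$ is called the \emph{level}. The class $x$
classifies a principal $\CP$-bundle $P\to X$. The group $\CP$ acts on the
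spectrum $KU$ by tensoring with line bundles, and $K^*(X,hx)$ is defined
by sections of the bundle of spectra associated with $hx$; see
\cite{ABG}. We write $\nu_p$ for the $p$-adic valuation.

We treat Real $K$-theory \cite{At} at the same time. There $X$ is a finite
$C_2$-CW complex, and $x$ lies in the Borel cohomology
$H^3_{C_2}(X;\bZ(1))$ with coefficients in the sign representation. The
bundle $P$ then has an involution compatible with complex conjugation,
and twisted $KR$-theory is obtained from twisted $K$-theory by taking
homotopy fixed points. In this section and in
Section~\ref{sec:proof}, the letter $K$ stands for either theory. The
complex theory of $X$ is the Real theory of $X\times C_2$, so only the
Real case needs proof.

We first recall the known result for Lie groups, in the complex theory.
When $G$ is simple and simply connected, $x$ is always the standard
generator of $H^3(G;\bZ)$ and is omitted from the notation.

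\begin{theorem}[{Douglas \cite[Theorem 1.1]{Do}}]\label{thm:Douglas}
Let $G$ be compact, simple and simply connected, of rank $n$, and let
$h\neq0$. The Pontrjagin ring $K_*(G,h)$ is an exterior algebra on $n-1$
odd generators over a finite cyclic ring $\bZ/c(G,h)$.
\end{theorem}

Next we recall the rational theory. Let $A$ be the algebra of rational
polynomial forms on $X$, and let $\omega\in A^3$ represent $x$. Let $u$
and $s$ be variables of degrees $-2$ and $0$, and put
\[
C^*=A[u^{\pm1}][s],\qquad D=d+su\omega .
\]
In the Real case we choose $\omega$ anti-invariant, let the involution
negate $u$, and let $C^*$ denote the invariant subcomplex. The Chern
character identifies $K^k(X)\otimes\bQ$ with $H^k(C/sC)$. Let
\[
L^k\subset H^k(C/sC)
\]
be the image of $K^k(X)$. It is a lattice, isomorphic to
$K^k(X)/\Tors$.

The spectral sequence of the $s$-adic filtration of $C$ consists of
subspaces
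\[
0=B_0^k\subset B_1^k\subset\dots\subset Z_1^k\subset Z_0^k=H^k(C/sC)
\]
and isomorphisms
\[
\partial_e\colon Z^{k-1}_{e-1}/Z^{k-1}_e\longrightarrow B^k_e/B^k_{e-1},
\qquad e\ge1 .
\]
The map $\partial_1$ is multiplication by $\xi=ux$. Up to sign,
$\partial_e$ is the Massey product $\langle x,\dots,x,-\rangle$ with $e$
copies of $x$, and is the differential $d_{2e+1}$ of the rational twisted
Atiyah--Hirzebruch spectral sequence \cite{AS}.

\begin{definition}\label{def:Q}
The images of $L^{k-1}\cap Z^{k-1}_{e-1}$ and $L^k\cap B^k_e$ are
lattices in the source and target of $\partial_e$. In suitable bases of
these lattices $\partial_e$ is diagonal, with positive rational entries,
each an integer multiple of the previous one. Let $\cQ^k_e$ be the list
of these entries; it does not depend on the bases. Let $r_k$ be the
dimension of $\bigcap_eZ^k_e/\bigcup_eB^k_e$.
\end{definition}

\begin{theorem}\label{thm:main}
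For every pair $(X,x)$, complex or Real, there is an integer $N\ge1$ with
the following property. If $p$ is a prime, $h\ne0$ and
$\nu_p(h)\ge\nu_p(N)$, then for every $k$, after localization at $p$,
\begin{equation}\label{eq:main}
K^k(X,hx)\;\cong\;\Tors K^k(X)\,\oplus\,\bZ^{r_k}\,\oplus\,
\bigoplus_{e\ge1}\ \bigoplus_{q\in\cQ^k_e}\bZ/qh^e .
\end{equation}
In particular, \eqref{eq:main} holds without localization when
$N\mid h$, and it holds at every nonzero level at each prime $p\nmid N$.
\end{theorem}

The proof is given in Section~\ref{sec:proof}.

\begin{remark}
The group $K^k(X,hx)_{(p)}$ depends on $h$ only through $\nu_p(h)$.
Indeed, for $l$ prime to $p$, the Adams operation $\psi^l$ is a ring
automorphism of $KU_{(p)}$ which commutes with conjugation and carries
level $h$ to level $lh$. (In Snaith's model of $KU$ it is induced by
multiplication by $l$ on $\CP$.) So the theorem leaves only the finitely
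many cases with $p\mid N$ and $\nu_p(h)<\nu_p(N)$.
\end{remark}

The idea is to treat all levels at once. Let $\cR=KU\wedge\CP_+$. Its
coefficient ring $R=K_0(\CP)$ is the ring of integer-valued polynomials
\cite{AHS},
\[
R=\{f\in\bQ[s]: f(\bZ)\subset\bZ\}.
\]
Here $f(h)$ is the pairing of $f$ with the $h$th power of the Hopf
bundle, and $H_{2j}(\CP;\bQ)$ corresponds to $\bQ s^j$. The level $h$
action of $\CP$ on $KU$ gives a map of commutative ring spectra
$\epsilon_h\colon\cR\to KU$, which on $R$ is evaluation at $h$. Let
$\bZ_h$ be the resulting $R$-module $\bZ$.

The bundle $P$ defines a bundle of free $\cR$-modules of rank one over
$X$. Let $\cM$ be its spectrum of sections, or the homotopy fixed points
of that spectrum in the Real case. Put $\Pi^k=\pi_{-k}\cM$.

\begin{proposition}\label{prop:universal}
\begin{enumerate}
\item Each $\Pi^k$ is a finitely presented $R$-module.
\item $\Pi^k\otimes\bQ\cong H^k(C)$, and the torsion submodule of this
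$\bQ[s]$-module is killed by a power of $s$.
\item For every $h\in\bZ$ there is an exact sequence
\[
0\to\Pi^k\otimes_R\bZ_h\to K^k(X,hx)\to\Tor_1^R(\Pi^{k+1},\bZ_h)\to0 .
\]
The last group is free abelian, and it is zero if $h\neq0$.
\end{enumerate}
\end{proposition}

For complex $K$-homology, the vanishing in (3) is essentially Khorami's
theorem \cite{Kh}.

\begin{proof}
We use two standard facts. First, $R$ is a Pr\"ufer domain
\cite[Chapter VI]{CC}: finitely generated submodules of free $R$-modules
are projective, and torsion-free modules are flat. In particular $R$ is
coherent. Second, taking homotopy fixed points is a symmetric monoidal
equivalence from $KU$-modules with a semilinear $C_2$-action to
$KO$-modules \cite{Rog,Ma}.

The Real space $\CP$ has one cell $\mathbb C^j$ for each $j\ge0$. By Real
Bott periodicity each cell contributes a copy of $KO$ to $\cR^{hC_2}$,
and the attaching maps vanish because $\pi_{-1}KO=0$. Hence
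$\pi_*\cR^{hC_2}=KO_*\otimes R$.

Since $X$ is finite, the spectrum of sections is a dualizable
$\cR$-module. So $\cM$ is a dualizable $\cR^{hC_2}$-module, and lies in
the thick subcategory generated by $\cR^{hC_2}$. Each $KO_j\otimes R$ is
finitely presented, so coherence gives (1).

The first assertion of (2) is the twisted Chern character
\cite{AS,FHT}, with coefficients in
$\pi_*\cR\otimes\bQ=\bQ[u^{\pm1},s]$. The rational chains on $\CP$ form
the polynomial algebra on $su$, and the bundle of chains on the fibres of
$P$ is twisted by $su\omega$. (The sign convention for $\omega$ only
affects the signs of the $\partial_e$.) Now give $s$ weight $1$ and $u$
weight $-1$. Then $D$ preserves weight, so $H^k(C)$ is a finitely
generated \emph{graded} $\bQ[s]$-module. Its torsion is therefore
$s$-power torsion.

Since $X$ is finite, taking sections commutes with base change along
$\epsilon_h$. Thus $K^*(X,hx)$ is the homotopy of
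$\cM\wedge_{\cR^{hC_2}}KO$. An $R$-free resolution of $\bZ_h$ splits over
$\bZ$, so tensoring it with $KO_*$ gives a resolution of $KO_*$ over
$KO_*\otimes R$. The K\"unneth spectral sequence therefore has $E_2$-term
$\Tor^R_*(\Pi^*,\bZ_h)$. By (1) and the Pr\"ufer property, each $\Pi^k$
has a resolution of length one by finitely generated projectives. So the
higher $\Tor$ groups vanish, and $\Tor_1$ is a subgroup of a finitely
generated free abelian group. This gives the exact sequence. Finally,
$\Tor_1\otimes\bQ$ is the kernel of $s-h$ on $\Pi^{k+1}\otimes\bQ$, which
is zero for $h\neq0$ by (2).
\end{proof}

\section{Twisted $K$-theory at divisible levels}\label{sec:divisible}

\subsection{The case of $\SU(3)$}
We begin with the first nontrivial example of Definition~\ref{def:Q}, in
the complex theory and with $u=1$. The lattice $L^*$ for $\SU(3)$ is
spanned by
\[
1,\qquad x_3+\tfrac12x_5,\qquad x_3-\tfrac12x_5,\qquad x_3x_5 .
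\]
We have $Z_1=B_1=\langle x_3,x_3x_5\rangle$, and $L\cap B_1$ is spanned
by $2x_3$ and $x_3x_5$. Multiplication by $x_3$ sends $1$ to
$\frac12(2x_3)$ and sends $x_3+\frac12x_5$ to $\frac12x_3x_5$. So
$\cQ^0_1=\cQ^1_1=(\frac12)$, and \eqref{eq:main} gives $\bZ/(h/2)$ in
both degrees. By \cite[Theorem 8]{Ros} this is correct exactly when $h$
is even. In particular, some restriction on $h$ is necessary.

\subsection{Formal spaces and compact Lie groups}
Recall that compact Lie groups, compact symmetric spaces and compact
K\"ahler manifolds are rationally formal.

\begin{corollary}\label{cor:formal}
Suppose that the underlying space of $X$ is rationally formal. Under the
hypotheses of Theorem~\ref{thm:main}, in either theory and after
localization at $p$,
\[
K^k(X,hx)\cong\Tors K^k(X)\oplus H^k(L^*,\,h\xi),
\]
where the differential on $L^*$ is multiplication by $h\xi$.
\end{corollary}

\begin{proof}
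By formality the Massey products $\partial_e$ with $e\ge2$ vanish
\cite{AS}. The Real spectral sequence is a summand of the complex one, so
the same holds there. Multiplication by $h\xi$ has kernel $L\cap Z_1$,
and its image lies in $L\cap B_1$, with elementary divisors $hq$ for
$q\in\cQ^k_1$. Since $(L\cap Z_1)/(L\cap B_1)$ is free of rank $r_k$, the
formula is \eqref{eq:main}.
\end{proof}

This applies to every compact Lie group and every class $x$. Suppose now
that $G$ is simple and simply connected, with fundamental representations
$V_1,\dots,V_n$. A representation $V$ defines a class
$\delta(V)\in K^1(G)$. By Hodgkin's theorem \cite{Ho}, $K^*(G)$ is the
exterior algebra on the $\delta_i=\delta(V_i)$, and their Chern
characters span the primitive classes. So
\begin{equation}\label{eq:a}
\xi=\frac ay,\qquad a=\sum_ia_i\delta_i,\qquad
a_i\in\bZ,\quad\gcd(a_1,\dots,a_n)=1,
\end{equation}
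for a unique rational $y>0$. Restricting to a generator of $\pi_3(G)$
shows that $y$ is an integer. As $a$ is part of a basis of the span of
the $\delta_i$, Corollary~\ref{cor:formal} gives $2^{n-1}$ copies of
$\bZ/(h/y)$. Thus $c(G,h)=|h|/y$ for sufficiently divisible $h$, and
Braun's constant is the denominator of $x$ in ordinary $K$-theory.

For $G=\SU(l)$ there is a closed formula:
\begin{equation}\label{eq:SU}
\xi=\sum_{i=1}^{l-1}\frac{(i-1)!\,(l-i-1)!}{(l-1)!}\,
\delta(\Lambda^i\mathbb C^l).
\end{equation}
To see this, recall that $\ch\delta(V)$ is the cohomology suspension of
$\ch V$, so that decomposable classes may be ignored. Write
$\log(1-w+we^z)=\sum_dk_d(w)z^d/d!$. Then $k_1=w$ and
$k_d=w(1-w)k_{d-1}'$. Modulo decomposables, for $d\ge2$,
\[
\sum_iw^i(1-w)^{l-i}\ch_d(\Lambda^i\mathbb C^l)=k_d(w)\ch_d(\mathbb C^l).
\]
Integrate over $[0,1]$ against $dw/(w(1-w))$. The left side produces the
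coefficients in \eqref{eq:SU}. The right side produces
$k_{d-1}(1)-k_{d-1}(0)$, which is $1$ for $d=2$ and $0$ for $d>2$. This
proves \eqref{eq:SU}. By \cite{Fa}, the least common denominator of the
coefficients is $\operatorname{lcm}(1,\dots,l-1)$, as in Braun's table.

\subsection{Hurewicz maps}
The method of \cite{Ros} depends on the twisted Hurewicz map
\[
\pi_j(S^3)\cong\pi_j(P_h)\to K_j(P_h)\to K_j(S^3,h),\qquad j\ge4,
\]
where $P_h$ is the $\CP$-bundle over $S^3$ of level $h$. The target is
zero for odd $j$ and is $\bZ/h$ for even $j$. Here the ring $R$ gives the
answer with no exceptional levels.

\begin{theorem}\label{thm:Hur}
Let $\alpha\in\pi_{2n}(S^3)$ with $n\ge2$, and let $d$ be the order of
the complex Adams $e$-invariant of its stabilization. Then $d$ is
squarefree, and for every $h\neq0$ the twisted Hurewicz image of $\alpha$
in $\bZ/h$ has order $\gcd(h,d)$.
\end{theorem}

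\begin{proof}
Consider the fibre sequence $\Omega S^3\to\CP\to P_1$. The first map
identifies $K_0(\Omega S^3)$ with $\bZ[s]\subset R$. The second induces
$\pi_{2n}(\CP,\Omega S^3)\cong\pi_{2n}(P_1)\cong\pi_{2n}(S^3)$. So the
ordinary $K$-theory Hurewicz map of the pair is a homomorphism
\[
\pi_{2n}(S^3)\to K_0(\CP,\Omega S^3)=R/\bZ[s],\qquad
\alpha\mapsto f=\sum_{j\ge1}e_js^j .
\]
Each $e_j\in\bQ/\bZ$ is additive in $\alpha$. The composite
$R\to K_0(P_1)\to K_0(P_h)\to\bZ/h$ is evaluation at $h$, so the twisted
Hurewicz image of $\alpha$ is $f(h)$ modulo $h$. After embedding $\bZ/h$
in $\bQ/\bZ$, it becomes
\begin{equation}\label{eq:Hur}
\sum_{j\ge1}e_jh^{j-1}.
\end{equation}

Concretely, let $Y$ be the mapping cone of the adjoint
$S^{2n-1}\to\Omega S^3$ of $\alpha$. Then $f$ is the image in $R$ of a
class in $\widetilde K_0(Y)$ lifting the new cell. The evaluation map
$\Sigma Y\to S^3\cup_\alpha e^{2n+1}$ shows that $e_1$ is, up to sign,
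the $e$-invariant of $\alpha$. If $\alpha$ is a suspension, its adjoint
factors through $S^2\subset\Omega S^3$, and we may replace $Y$ by
$S^2\cup e^{2n}$. In that case only $e_1$ and $e_n$ can be nonzero.

We may assume that $\alpha$ is $p$-primary. If $p\nmid h$, its image is
zero. Suppose $p\mid h$. For odd $p$ we have $p\alpha=0$ by Selick's
theorem \cite{Se}, so \eqref{eq:Hur} equals $e_1$. For $p=2$, James
\cite{Ja} proved that $4\alpha=0$ and that $2\alpha$ is a suspension. The
first fact kills the terms of \eqref{eq:Hur} with $j\ge3$. The second
gives $2e_2=0$ if $n\ge3$, and for $n=2$ this holds because
$\pi_4(S^3)=\bZ/2$. So again \eqref{eq:Hur} equals $e_1$. Taking $h=p$
shows that $pe_1=0$, and the theorem follows.
\end{proof}

For a generator of $\pi_6(S^3)=\bZ/12$ one has $d=6$. So the image of the
$2$-primary part has order $2$ for every even $h$. This agrees with the
calculation for $\Sp(2)$ in \cite[Theorem 12]{Ros}. It corrects the
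assertion in \cite[Theorem 16(2)]{Ros} that this part injects into
$\bZ/h$ when $4\mid h$.

\subsection{Analysis of the universal module}\label{sec:proof}
We now prove Theorem~\ref{thm:main}. We diagonalize $\Pi^k$ over the ring
\[
\widehat R=\bZ+s\,\bQ[[s]]\supset R,
\]
which remembers both the integral theory at level $0$ and the rational
theory near level $0$. The first lemma is a well-known property of rings
of this kind.

\begin{lemma}\label{lem:Smith}
Every matrix over $\widehat R$ is equivalent to a diagonal matrix whose
nonzero entries have the form $q_is^{e_i}$, each dividing the next. Here
$q_i\in\bQ_{>0}$ and $e_i\ge0$, and $q_i\in\bZ$ if $e_i=0$.
\end{lemma}

\begin{proof}
Every nonzero element of $\widehat R$ is a unit times some $qs^e$, and it
divides every element of higher order of vanishing. Let $e$ be the least
order of an entry. Integral row and column operations put the rational
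matrix of coefficients of $s^e$ into Smith form. The corner entry then
divides all the entries. Clear its row and column, and use induction.
\end{proof}

Fix $k$. By Proposition~\ref{prop:universal}(1), $\Pi^k$ is the cokernel
of a matrix $M(s)$ over $R$. Let $q_1s^{e_1},\dots,q_ts^{e_t}$ be its
nonzero diagonal entries from Lemma~\ref{lem:Smith}, so that
\begin{equation}\label{eq:decomp}
\Pi^k\otimes_R\widehat R\cong\widehat R^{\,r}\oplus
\bigoplus_{i=1}^t\widehat R/(q_is^{e_i}).
\end{equation}

\begin{lemma}\label{lem:special}
There is an $N$ such that, whenever $h\ne0$ and $\nu_p(h)\ge\nu_p(N)$,
\[
K^k(X,hx)_{(p)}\cong\bZ_{(p)}^{\,r}\oplus
\bigoplus_{i=1}^t\bZ_{(p)}/q_ih^{e_i}.
\]
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:universal}(3), $K^k(X,hx)$ is the cokernel of
the integer matrix $M(h)$. We compute its determinantal divisors. Minors
of size greater than $t$ vanish identically. Fix $j\le t$, and put
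$m_j(s)=\prod_{i\le j}q_is^{e_i}$. The $j\times j$ minors of $M(s)$
generate the ideal $(m_j)$ of $\widehat R$. So they can be written as
$m_jg_1,m_jg_2,\dots$, where $g_l\in\bQ[s]$ and the $g_l(0)$ are integers
with greatest common divisor $1$. Choose integers $\lambda_l$ with
\[
\sum_l\lambda_lg_l=1+sw,\qquad w\in\bQ[s].
\]
By Proposition~\ref{prop:universal}(2), the greatest common divisor of
the minors in $\bQ[s]$ is a power of $s$. As the $g_l$ do not all vanish
at $0$, there are $\mu_l\in\bQ[s]$ with $\sum_l\mu_lg_l=1$. Then
\[
\sum_l(\lambda_l-sw\mu_l)\,g_l=1 .
\]
All the polynomials $g_l$ and $\lambda_l-sw\mu_l$ have integral constant
term. So there is an $N$ for which they all lie in $\bZ[s/N]$, for every
$j\le t$. If $h/N\in\bZ_{(p)}$, the values $g_l(h)$ are then $p$-integral
and generate the unit ideal of $\bZ_{(p)}$. Hence the $j$th determinantal
divisor of $M(h)$ over $\bZ_{(p)}$ is $m_j(h)$. The elementary divisors
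are the successive quotients $q_jh^{e_j}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By periodicity only finitely many $k$ occur, so one $N$ serves for all of
them in Lemma~\ref{lem:special}. It remains to identify the numbers in
\eqref{eq:decomp}. We do this by looking at level $0$.

Let $z_j$ be the generators of the free summand in \eqref{eq:decomp}. Let
$w_i$ be the generator of the $i$th cyclic summand, and let $v_i$ denote
its relation $q_is^{e_i}w_i=0$. The ring $\widehat R$ is torsion-free and
hence flat over $R$, and evaluation at $0$ extends to $\widehat R$. So
$\Tor^R_*(\Pi^k,\bZ_0)$ can be computed from \eqref{eq:decomp}:
\[
\Pi^k\otimes_R\bZ_0=\bigoplus_j\bZ z_j\oplus
\bigoplus_{e_i=0}\bZ/q_i\oplus\bigoplus_{e_i>0}\bZ w_i,\qquad
\Tor_1^R(\Pi^k,\bZ_0)=\bigoplus_{e_i>0}\bZ v_i .
\]
Now apply Proposition~\ref{prop:universal}(3) with $h=0$. It shows first
that
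\[
\Tors K^k(X)\cong\bigoplus_{e_i=0}\bZ/q_i .
\]
It shows next that $L^k$ has a basis consisting of the $z_j$ and the
$w_i$ with $e_i>0$ belonging to $\Pi^k$, together with lifts of the $v_i$
with $e_i>0$ belonging to $\Pi^{k+1}$.

The $s$-adic spectral sequence is that of the exact couple
\[
H^k(C)\xrightarrow{\ s\ }H^k(C)\xrightarrow{\ \rho\ }H^k(C/sC)
\xrightarrow{\ \beta\ }H^{k+1}(C).
\]
Explicitly, $B_e=\rho(\ker s^e)$, $Z_e=\beta^{-1}(s^eH^*(C))$ and
$\partial_e=\rho\,s^{1-e}\beta$. None of these changes if we extend
scalars to $\bQ[[s]]=\widehat R\otimes\bQ$. After tensoring with $\bQ$,
the sequence of Proposition~\ref{prop:universal}(3) is the one given by
$\rho$ and $\beta$, with $\Tor_1$ identified with $\ker s$. Under this
identification a relation corresponds to its left side divided by $s$.
Therefore
\[
\beta(v_i)=\pm\,q_is^{e_i-1}w_i .
\]
It follows that $B_e$ is spanned by the $w_i$ with $0<e_i\le e$. Likewise
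$Z_e$ is spanned by the $z_j$, all the $w_i$ with $e_i>0$, and the $v_i$
with $e_i>e$. Finally $\partial_ev_i=\pm q_iw_i$ when $e_i=e$. Since
these vectors form a basis of $L^*$, the list $\cQ^k_e$ consists of the
$q_i$ with $e_i=e$, and $r_k=r$. Lemma~\ref{lem:special} now gives
\eqref{eq:main}.
\end{proof}

\section{The orientifold cases}\label{sec:orient}

Let $G$ be simple and simply connected, of rank $n$. Let $\sigma$ be an
automorphism with $\sigma^2=1$, possibly the identity, and give $G$ the
involution $g\mapsto\sigma(g)^{-1}$. Involutions of this kind define
orientifolds of the WZW model; see \cite{GSW}. The involution fixes the
identity and acts by $-1$ on $H^3(G)$. Since $G$ is $2$-connected, the
reduced group $\widetilde H^3_{C_2}(G;\bZ(1))$ maps isomorphically to
$H^3(G)$. We take $x$ to be its generator, and write $KR^k(G,h)$ and
$c=c(G,h)$. The only other class at level $h$ differs by a constant
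twist, which shifts $k$ by $4$.

We first describe the untwisted theory; compare \cite{Fok1}. The
operation $V\mapsto\sigma^*\overline V$ permutes the fundamental
representations. Let $m$ be the number of pairs which it interchanges. A
fixed representation has an antilinear map $J$ with $Jg=\sigma(g)J$ and
$J^2=\pm1$, and is called \emph{real} or \emph{quaternionic} according to
the sign. Clutching then gives a Real or Quaternionic bundle over
$G\times S^1$, where the circle is reflected. Thus $\delta(V)$ lifts to
$KR^1(G)$ or to $KR^5(G)$, respectively.

More generally, call an element of the span of the $\delta_i$ real or
quaternionic if it has such a lift. Write $b\mapsto\bar b$ for the
involution of this span. Every $b+\bar b$ is both real and quaternionic,
by the transfer. A real element, a quaternionic element, or a pair
$b,\bar b$ gives a map to the $KR$-theory spectrum of $G$ from the
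$KO$-module
\begin{equation}\label{eq:factors}
KO\vee\Sigma^{-1}KO,\qquad KO\vee\Sigma^{-5}KO,\qquad\text{or}\qquad
KO\vee\Sigma^{-1}KU\vee KO .
\end{equation}
In the last case the cells complexify to $1$, to $b$ and $\bar b$, and to
$b\bar b$. The last cell is the norm of $b$, and lies in degree $0$ by
Real Bott periodicity. Take any basis made up of real elements,
quaternionic elements and pairs. The smash product over $KO$ of the
corresponding modules \eqref{eq:factors} maps to the $KR$-theory spectrum
of $G$. This map is an equivalence, because by Hodgkin's theorem it is
one after complexification.

\emph{The odd part.} After inverting $2$, the lattice $L^*$ is an
exterior algebra over $\bZ[\frac12][u^{\pm2}]$, on $n-m$ generators of
degree $1$ and $m$ of degree $3$. The invariant element $a$ of
\eqref{eq:a} can be taken as one of the former. Let $p$ be an odd prime.
For $\nu_p(h)$ large, Corollary~\ref{cor:formal} gives
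$KR^k(G,h)_{(p)}\cong(\bZ_{(p)}/c)^{b_k}$, where $b_{k+4}=b_k$ and
\begin{equation}\label{eq:bk}
\sum_{k=0}^3b_kz^k\equiv z(1+z)^{n-m-1}(1+z^3)^m\pmod{z^4-1}.
\end{equation}

This holds in fact at every nonzero level. We may assume $p\mid c$. The
complex group $K^k(G,h)_{(p)}$ is the sum of $KR^k(G,h)_{(p)}$ and
$KR^{k+2}(G,h)_{(p)}$. By Theorem~\ref{thm:Douglas} and the universal
coefficient theorem, $KR^k(G,h)_{(p)}$ is therefore free over
$\bZ_{(p)}/c$, of some rank $b_k'$, and $b'_k+b'_{k+2}$ does not depend
on $h$. The class of a point is the unit of $K_*(G,h)$, so it is nonzero
modulo $p$. Hence there is a twisted cohomology class with coefficients
$\bZ/p$ which has rank one. Averaging over $C_2$ makes this class Real.
Multiplication by it is an equivalence on each fibre, so it gives an
isomorphism $KR^*(G;\bZ/p)\cong KR^*(G,h;\bZ/p)$. Thus $b'_k+b'_{k+1}$
does not depend on $h$ either. These two sums determine the $b'_k$, so
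$b_k'=b_k$.

\emph{The $2$-primary part.} If $c$ is odd this vanishes, since a
$KO$-module with zero complexification is zero. Now localize at $2$. The
parities of the coefficients $a_i$ in \eqref{eq:a} give four types.
\begin{itemize}
\item[(R)] Some real $V_i$ has $a_i$ odd, and no quaternionic one does.
Then $a$ is real, and can replace that $\delta_i$ in the basis.
\item[(H)] Some quaternionic $V_i$ has $a_i$ odd, and no real one does.
Then $a$ is quaternionic, and can replace that $\delta_i$.
\item[(M)] Both kinds occur with odd coefficients. Then $a=a'+a''$, where
$a''$ is the quaternionic part of the sum \eqref{eq:a} and $a'$ is real.
These can replace one real and one quaternionic $\delta_i$.
\item[(C)] Neither kind does. Then $a=b+\bar b$, where $b$ consists of
half of each fixed term of \eqref{eq:a} and one term from each pair. Some
pair has odd coefficients, and $b,\bar b$ can replace it.
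\end{itemize}
Let $F$ be the smash product of the factors \eqref{eq:factors} belonging
to the new basis elements, and let $Q$ be the smash product of the
remaining ones. Since $KU\wedge_{KO}KU\simeq KU\vee KU$, the module $Q$
is an explicit wedge of shifts of $KO$ and $KU$. The $KR$-theory spectrum
of $G$ is $F\wedge_{KO}Q$. Rationally, multiplication by $h\xi=(h/y)a$
acts only on $F$. So both terms in Corollary~\ref{cor:formal} split
according to the wedge summands of $Q$. We take $h>0$ with $\nu_2(h)$
large, so that $h\xi=ca$ up to a $2$-local unit.

For a summand $KU$ of $Q$, the lattice is the exterior algebra on $a$, on
$a',a''$, or on $b,\bar b$, and there is no torsion. Its cohomology is
$\bZ/c$ in each odd degree in types R and H, and $\bZ/c$ in every degree
in types M and C.

For a summand $KO$ of $Q$ we need the homotopy of $F$. A copy of $KO$ in
$F$ with generator $g$ in degree $j$ contributes $g$ to $L^j$ and $2g$ to
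$L^{j+4}$, and it contributes $\bZ/2$ to the torsion in degrees $j-1$ and
$j-2$. In type C, the copy of $KU$ contributes $b+\bar b$ to $L^1$ and
$L^5$, and $b-\bar b$ to $L^3$ and $L^7$. There the differential sends
$1$ to $c(b+\bar b)$ and $b-\bar b$ to $-2c\,b\bar b$. In type M we have
$L^0=\langle1\rangle$, $L^4=\langle2\rangle$, and
\[
L^1=\langle a',2a''\rangle,\quad L^2=\langle2a'a''\rangle,\quad
L^5=\langle2a',a''\rangle,\quad L^6=\langle a'a''\rangle .
\]
Taking cohomology and adding the torsion gives the following table, in
which each entry lists the orders of the cyclic summands.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline
$k\bmod 8$&$0$&$1$&$2$&$3$&$4$&$5$&$6$&$7$\\ \hline
R&$2$&$c$&--&--&--&$c$&$2$&$2,2$\\
H&--&$c/2$&--&$2$&$2$&$2c$&$2$&$2$\\
M&$2$&$c/2$&$c/2$&$2$&$2,2$&$c,2$&$c,2$&$2,2$\\
C&$2c$&$c$&--&--&$c$&$2c$&$2,2$&$2,2$\\ \hline
\end{tabular}
\end{center}
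This completes the proof of the following result.

\begin{theorem}\label{thm:KR}
Let $G$ be compact, simple and simply connected, with the involution
$g\mapsto\sigma(g)^{-1}$. Let $h>0$ and $c=c(G,h)$. The groups
$KR^k(G,h)$ are finite.
\begin{enumerate}
\item The odd part of $KR^k(G,h)$ is the odd part of $(\bZ/c)^{b_k}$,
with $b_k$ given by \eqref{eq:bk}.
\item If $c$ is odd, the $2$-primary part vanishes.
\item For all sufficiently large $\nu_2(h)$, the $2$-primary part is that
of a direct sum indexed by the wedge summands of $Q$. A summand
$\Sigma^{-j}KO$ contributes the entry in column $k-j$ of the appropriate
row of the table. A summand $\Sigma^{-j}KU$ contributes $\bZ/c$, except
that in types \textup{R} and \textup{H} it contributes nothing when $k-j$
is even.
\end{enumerate}
\end{theorem}

For $G_2$, $F_4$ and $E_8$ every fundamental representation is real for
every $\sigma$. So the type is R, and the groups in (3) are sums of
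$\binom{n-1}j$ copies of the first row shifted by $j$. The other types
all occur with $\sigma=1$. By \eqref{eq:SU}, $\SU(2)$ has type H and
$\SU(l)$ has type C for odd $l$. Restricting \eqref{eq:SU} from $\SU(6)$
to $\Sp(3)$ gives $y=30$ and $a=13\delta_1+3\delta_2+\delta_3$, which has
type M. Thus, in contrast with Theorem~\ref{thm:Douglas}, cyclic groups
of the four orders $2$, $c/2$, $c$ and $2c$ all appear. The $2$-primary
groups at the finitely many remaining values of $\nu_2(h)$ are not
determined here.

\end{document}
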